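\documentclass[a4paper,11pt]{amsart}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\clo}[1]{Cl(#1)}
\newcommand{\bd}[1]{Bd(#1)}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\Integer}{\mathbb{Z}}
\newcommand{\Sphere}{\mathbb{S}^{2}}

\begin{document}

\title{Recurrent sphere homeomorphisms without prime ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kolev and P\'{e}rou\`{e}me
that a recurrent, orientation-preserving homeomorphism of the
two-sphere is the identity or has exactly two fixed points. The theory
of prime ends is replaced by one arc disjoint from its image.
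\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a homeomorphism of a compact metric space $(X,d)$. One says
that $f$ is \emph{recurrent} if
\begin{equation}\label{eq:recurrent}
    \sup_{x\in X} d\left(f^{n_k}(x),x\right) \to 0
\end{equation}
for some sequence of integers $n_k \to +\infty$. Periodic maps and
rotations of the sphere $\Sphere$ are the first examples.

Ker\'{e}kj\'{a}rt\'{o} asked whether the non-periodic,
orientation-preserving examples on $\Sphere$ are all conjugate to
rotations. The construction of Fokkink and Oversteegen \cite{FO92}
shows that they are not (see \cite{KP98} for this history). Their fixed
point sets are nevertheless those of rotations. Oversteegen and
Tymchatyn \cite{OT90} treated the case of a disc whose boundary is
pointwise fixed, and Kolev and P\'{e}rou\`{e}me obtained the general
statement:

\begin{thm}[\cite{KP98}]\label{thm:Main}
Let $f$ be a recurrent homeomorphism of $\Sphere$ which preserves the
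orientation. Then either $f = Id$ or $f$ has exactly two fixed points.
\end{thm}

The only proof we know of is the one in \cite{KP98}. It distinguishes
two cases, according to whether the fixed point set is connected. If
it is not, an invariant annulus is built and compactified by prime
ends. Recurrence is then transferred to the compactification, and the
conclusion is brought back to the sphere through accessible points.

The proof given here has a single case and never studies the boundary
of an annulus. We thicken a minimal arc joining a point to its image,
and remove from the sphere all the iterates of this thickened arc. In
what remains we find two invariant continua, each containing a fixed
point. The minimality of the arc allows us to join these continua by
an arc disjoint from its image. A third fixed point would then give a
lift of $f$ which is recurrent and yet maps a closed half-plane into
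its own interior.

Besides elementary topology, we use Brouwer's lemma on translation
arcs and a lemma of Brown and Kister, both of which are also needed in
\cite{KP98}. The whole theory of prime ends disappears, and so do the
theorem on intersections of Jordan domains and the separation of the
fixed point set by a Jordan curve.

Several ideas are borrowed. The use of Birkhoff's construction for
recurrent maps, the remark that a lift with a fixed point is
recurrent, and the use of Brouwer's lemma to find a second fixed point
all come from \cite{KP98}. We prove the versions that we need.
Translation arcs are classical, and lines which cross an annulus and
miss their image go back to Ker\'{e}kj\'{a}rt\'{o}'s approach to the
Poincar\'{e}--Birkhoff theorem \cite{Gui94,Gui08}. Invariant annuli
made from orbits of discs appear in the work of Franks and Handel
\cite{FH12}. Closest in spirit is the triple boundary lemma of
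Koropecki, Le Calvez and Tal \cite{KLT19}, which limits the number of
disjoint invariant discs met by a disc disjoint from its image. We use
none of the results of \cite{FH12,Gui08,KLT19}. Our contribution is to
apply Birkhoff's construction to the set given by
Lemma~\ref{lem:arc}, which yields the crossing arc with no further work.

Section 2 recalls the classical material and constructs the thickened
arc. Theorem~\ref{thm:Main} is proved in section 3. In section 4, which
is not needed for that proof, we check that the corollaries drawn in
\cite{KP98} can do without prime ends as well.


\section{Free sets}

We write $\clo{E}$ and $\bd{E}$ for the closure and the boundary of a
set $E$. A \emph{domain} is a non-empty connected open set, and a
\emph{continuum} is a non-empty connected compact set. Given a
homeomorphism $f$, the set $E$ is \emph{invariant} if $f(E) = E$ and
\emph{free} if $f(E)\cap E = \emptyset$. The \emph{orbit} of $x$ is
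$\set{f^{n}(x);\ n \in \Integer}$.

Two standard facts of plane topology will be used.

\begin{enumerate}
    \item[(P1)] A domain of $\Sphere$ whose complement is a continuum
    is homeomorphic to the plane.
    \item[(P2)] A domain $A$ whose complement is the union of two
    disjoint continua $K$ and $K'$ is an open annulus, with one end at
    $K$ and the other at $K'$. For $a \in K$ and $b \in K'$, its
    inclusion in $\Sphere\setminus\set{a,b}$ induces an isomorphism of
    fundamental groups. If $\delta \subset A$ is the interior of an
    arc from $K$ to $K'$, then some homeomorphism
    $A \to (\Real/\Integer)\times\Real$ takes $\delta$ onto
    $\set{0}\times\Real$.
\end{enumerate}
The last assertion is the Schoenflies theorem, applied in the sphere
obtained by adding to $A$ its two ends. We also need the following two
results.

\begin{thm}[Brouwer, see \cite{Bro84,Gui94}]\label{thm:Brouwer}
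Let $h$ be an orientation-preserving homeomorphism of the plane. If
$h^{m_k}(x) \to x$ for some point $x$ and some sequence
$m_k \to +\infty$, then $h$ has a fixed point.
\end{thm}

\begin{lem}[Brown and Kister \cite{BK84}]\label{lem:BK}
If $f$ is an orientation-preserving homeomorphism of $\Sphere$, then
every component $U$ of $\Sphere\setminus Fix(f)$ is invariant.
\end{lem}

The usual argument for the latter takes only a few lines. If
$f(U) \ne U$, these two components are disjoint. The map equal to $f$
on $U$ and to $Id$ elsewhere is continuous, since
$\bd{U}\subset Fix(f)$. It omits $U$, while each point of $f(U)$ has
exactly two preimages, both of local degree $+1$. Its degree would be
both $0$ and $2$.

The next lemma is the key to the proof. It provides a set which is
large enough to meet its image, but so thin that, up to iteration, any
two of its points lie in a common free domain.

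\begin{lem}\label{lem:arc}
Let $f \ne Id$ be an orientation-preserving homeomorphism of
$\Sphere$. There is a domain $B$ such that:
\begin{enumerate}
    \item $f(B) \cap B \ne \emptyset$,
    \item for all $x, y \in \clo{B}$, some free domain meets both the
    orbit of $x$ and the orbit of $y$.
\end{enumerate}
In particular, $\clo{B}$ contains no fixed point.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:BK}, some arc
$\alpha : [0,1] \to \Sphere\setminus Fix(f)$ joins a point to its
image. The pairs $(s,t)$ such that $f(\alpha(s)) = \alpha(t)$ form a
non-empty compact set disjoint from the diagonal. Choose one for which
$|s-t|$ is minimal, and let $\gamma$ be the subarc from
$p = \alpha(s)$ to $f(p) = \alpha(t)$. Every proper subarc of $\gamma$
is free, and so, being compact, lies in a free domain.

Let $R$ be the set of pairs $(x,y) \in \Sphere\times\Sphere$ whose
two orbits meet a common free domain. This set is open. It contains
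$\gamma\times\gamma$, because the orbit of each point of $\gamma$ meets
$\gamma\setminus\set{f(p)}$, and any two points of
$\gamma\setminus\set{f(p)}$ lie in a proper subarc of $\gamma$. By
compactness, $R$ contains $\clo{B}\times\clo{B}$ when $B$ is the open
$\varepsilon$-neighbourhood of $\gamma$ and $\varepsilon$ is small.
This domain satisfies (2), and $f(p) \in f(B)\cap B$. The last assertion
holds because a free set contains no fixed point.
\end{proof}


\section{Proof of the main theorem}

In this section, $f$ is a recurrent homeomorphism of $\Sphere$ and
$(n_k)$ is a sequence satisfying \eqref{eq:recurrent}. If $E$ is
closed, then
\begin{equation}\label{eq:invariant}
    f(E) \subset E \quad \Longrightarrow \quad f(E) = E .
\end{equation}
Indeed, each $x \in E$ is the limit of the points $f^{n_k}(x)$ of the
closed set $f(E)$. The same implication holds for $f^{-1}$, which also
satisfies \eqref{eq:recurrent}.

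\begin{lem}[Birkhoff's construction]\label{lem:birkhoff}
Let $B$ be a domain, let $W = \bigcup_{n \ge 0} f^{n}(B)$ and let
$a \notin \clo{B}$ be a fixed point of $f$. The component $K_{a}$ of
$a$ in $\Sphere\setminus W$ is an invariant continuum which meets
$\clo{B}$.
\end{lem}

\begin{proof}
The closed set $\Sphere\setminus W$ is mapped into itself by $f^{-1}$.
It is therefore invariant, and so is its component $K_{a}$.

For $N \ge 0$, let $\Omega_{N}$ be the component of $a$ in the open set
\begin{equation*}
    \Sphere \setminus \bigcup_{n=0}^{N} f^{n}(\clo{B}) .
\end{equation*}
The continua $\clo{\Omega_{N}}$ decrease. Their intersection is a
continuum which contains $a$ and misses $W$, so it lies in $K_{a}$. By
compactness, it suffices to show that each $\clo{\Omega_{N}}$ meets
$\clo{B}$.

Suppose that one of them does not. Then
\begin{equation}\label{eq:boundary}
    \bd{\Omega_{N}} \subset \bigcup_{n=1}^{N} f^{n}(\clo{B}) .
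\end{equation}
The connected set $f(\Omega_{N})$ contains $a$ and misses the
right-hand side of \eqref{eq:boundary}, so
$f(\Omega_{N}) \subset \Omega_{N}$. By \eqref{eq:invariant},
$\clo{\Omega_{N}}$ is invariant. As it misses $\clo{B}$, it misses
every $f^{n}(\clo{B})$, and \eqref{eq:boundary} gives
$\bd{\Omega_{N}} = \emptyset$. This is impossible, since $\Omega_{N}$ is
neither empty nor the whole sphere.
\end{proof}

When $f$ has two fixed points, we may identify $\Sphere$ with
$\Complex\cup\set{\infty}$ so that they become $0$ and $\infty$. A
\emph{lift} of $f$ is then a homeomorphism $F$ of $\Complex$ such that
$e^{F(z)} = f(e^{z})$.

\begin{lem}\label{lem:lift}
Suppose that $f$ fixes $0$ and $\infty$, and let $F$ be a lift of $f$.
There are constants $c_{k} \in 2\pi i\Integer$ such that
$F^{n_k}(z) - z - c_{k} \to 0$ for all $z \in \Complex$. If $F$ has a
fixed point, then $F^{n_k}(z) \to z$ for all $z \in \Complex$.
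\end{lem}

\begin{proof}
The functions $\varphi_{k}(z) = F^{n_k}(z) - z$ are continuous, and
$e^{\varphi_{k}(z)} = f^{n_k}(e^{z})/e^{z}$ tends to $1$ uniformly on
each closed disc $\Delta$ centred at $0$. So the distance from
$\varphi_{k}$ to the discrete set $2\pi i\Integer$ tends to $0$ uniformly
on $\Delta$. Since $\Delta$ is connected, for large $k$ the nearest
element of $2\pi i\Integer$ is the same at all points of $\Delta$. We can
thus take for $c_{k}$ an element nearest to $\varphi_{k}(0)$. If $F$ has a
fixed point, evaluation at that point gives $c_{k} \to 0$.
\end{proof}

\begin{prop}\label{prop:crossing}
Suppose that $f$ preserves the orientation. Let $a$ and $b$ be fixed
points lying in disjoint invariant continua $K_{a}$ and $K_{b}$, such
that $A = \Sphere\setminus(K_{a}\cup K_{b})$ is connected. If some free
domain meets both $K_{a}$ and $K_{b}$, then $Fix(f) = \set{a,b}$.
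\end{prop}

\begin{proof}
Take $a = 0$ and $b = \infty$, and suppose that there is a third fixed
point, anywhere on the sphere. Let $F$ be the lift of $f$ which fixes
one of its logarithms. By Lemma~\ref{lem:lift}, $F^{n_k}(z) \to z$ for
all $z$. Since $f$ preserves the orientation, $F$ commutes with
$z \mapsto z + 2\pi i$.

The free domain contains an arc from $K_{a}$ to $K_{b}$. After passing
to a subarc, we may assume that its interior $\delta$ lies in $A$. By
(P2), the $F$-invariant open set $\exp^{-1}(A)$ is the universal cover
of $A$. It has coordinates $(s,t) \in \Real^{2}$ in which the deck
transformations are the integer translations of $s$ and the line
$\ell = \set{s = 0}$ lies over $\delta$. From now on we work in this
plane.

Since $\delta$ is free, $F(\ell)$ misses $\ell$. Replacing $s$ by $-s$
if necessary, we may assume that $F(\ell) \subset \set{s > 0}$. Let
$H = \set{s \ge 0}$. The connected set $\set{s \le 0}$ misses the
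boundary $F(\ell)$ of $F(H)$, so it is either contained in $F(H)$ or
disjoint from it. For a large integer $m$, it contains the point
\begin{equation*}
    F(-m,0) = F(0,0) - (m,0),
\end{equation*}
which is not in $F(H)$. Hence $F(H) \subset \set{s > 0} \subset H$.
For $z \in \ell$, all the points $F^{n}(z)$ with $n \ge 1$ therefore lie
in the closed set $F(H)$, which does not contain $z$. This contradicts
$F^{n_k}(z) \to z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Assume that $f \ne Id$. Let $B$ be given by Lemma~\ref{lem:arc} and let
$W = \bigcup_{n\ge 0} f^{n}(B)$. The open set $W$ contains no fixed
point, and it is connected because $f(B)$ meets $B$. Each component of
$\Sphere\setminus W$ meets $\clo{W}$, since otherwise it would be both
open and closed in $\Sphere$. Its union with $W$ is thus connected. It
follows that \emph{the complement of any union of components of
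$\Sphere\setminus W$ is connected}.

By the Lefschetz theorem, $f$ has a fixed point $a$. Let $K_{a}$ be the
invariant continuum of Lemma~\ref{lem:birkhoff}. Its complement is an
invariant domain, homeomorphic to the plane by (P1). By
Theorem~\ref{thm:Brouwer}, this domain contains a fixed point $b$. The
continua $K_{a}$ and $K_{b}$ are distinct components of
$\Sphere\setminus W$, so they are disjoint and the complement of their
union is connected.

By Lemma~\ref{lem:birkhoff}, there are points
$x \in K_{a}\cap\clo{B}$ and $y \in K_{b}\cap\clo{B}$. By
Lemma~\ref{lem:arc}, some free domain meets the orbit of $x$, which lies
in $K_{a}$, and the orbit of $y$, which lies in $K_{b}$.
Proposition~\ref{prop:crossing} now gives $Fix(f) = \set{a,b}$.
\end{proof}

\begin{rem}
The uniformity in \eqref{eq:recurrent} was used only in
Lemma~\ref{lem:lift}. Elsewhere it is enough that each point be
recurrent for $f$ and for $f^{-1}$. The twist
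$z \mapsto e^{2\pi i|z|}z$ has this weaker property and fixes whole
circles, so uniformity cannot be dropped.
\end{rem}


\section{Other recurrent homeomorphisms}

Prime ends occur once more in \cite{KP98}, in the proof of the
following corollary. Lemma~\ref{lem:lift} can take their place.

\begin{cor}[\cite{KP98}]\label{cor:reversing}
If a recurrent homeomorphism $f$ of $\Sphere$ reverses the orientation
and fixes a point, then $f^{2} = Id$.
\end{cor}

\begin{proof}
The map $f^{2}$ is recurrent. If it is not the identity, it has exactly
two fixed points, say $0$ and $\infty$. They are permuted by $f$, which
fixes one of them and hence both. A lift $F$ of $f$ satisfies
$F(z + c) = F(z) - c$ for $c \in 2\pi i\Integer$. With the notation of
Lemma~\ref{lem:lift},
\begin{equation*}
    F(z) + c_{k} + o(1) = F^{n_k}(F(z)) = F(F^{n_k}(z))
    = F(z) - c_{k} + o(1) .
\end{equation*}
So $c_{k} \to 0$ and $F^{n_k}(z) \to z$. For large $k$ the map
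$f^{n_k}$ has degree $1$, so $n_{k}$ is even. By
Theorem~\ref{thm:Brouwer}, $F^{2}$ has a fixed point. It projects to a
third fixed point of $f^{2}$, a contradiction.
\end{proof}

The remaining results of \cite{KP98} concern the disc, the projective
plane and other compact surfaces. They include the periodicity of
recurrent homeomorphisms when the Euler characteristic is negative.
They are deduced there from Theorem~\ref{thm:Main} and
Corollary~\ref{cor:reversing} by doubling and lifting, so they too are
now independent of the theory of prime ends.


\end{document}
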